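\documentclass[final,3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\begin{frontmatter}

\title{Blow-up and nonexistence of equilibria for controlled backward stochastic Volterra integral equations with state-dependent preferences}
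\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider time-inconsistent control problems in which the volatility is controlled and the cost is given by a backward stochastic Volterra integral equation (BSVIE) whose data depend on the initial state. The existence of equilibria on an arbitrary horizon, and the global solvability of the equilibrium Hamilton--Jacobi--Bellman equation, are long-standing questions for this class. We answer both in the negative. In dimension $48$ we construct smooth bounded data, with uniformly elliptic diffusion and strongly convex Hamiltonian, for which the solution of the equation becomes singular at all states at the same time. The problem has no Markov equilibrium, even among measurable randomised strategies: at the singular time a profitable deviation exists at every state. The martingale integrand of the closed-loop BSVIE is discontinuous in its second time variable. The proof rests on an exact frequency cascade for a quasilinear parabolic system, driven by a hyperbolic toral automorphism, and on a theorem stating that every measurable equilibrium agrees with the smooth one for as long as the latter exists.
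\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper is about the control of a diffusion
\begin{gather}\label{eq:state}
 dX(s)=\sigma(u(s))\,dB(s),\qquad X(s)\in\R^d,\quad u(s)\in U,
\end{gather}
when the cost at time $t$ is the value $Y(t)$ of the backward stochastic Volterra integral equation (BSVIE)
\begin{gather}\label{eq:bsvie}
 Y(t)=\psi\big(X(t),X(T)\big)+\int_t^T G\big(X(t),s,X(s),u(s)\big)\,ds-\int_t^T Z(t,s)\,dB(s),\qquad t\in[0,T].
\end{gather}
Here $B$ is a $d$-dimensional Brownian motion and $U$ is a compact convex set. The free term $\psi$ and the generator $G$ depend on $X(t)$, which acts as a reference point for the agent at time $t$. Since the reference point moves, the problem is time-inconsistent. Following \cite{Strotz}, one looks for an equilibrium, that is, a feedback strategy from which the agent gains nothing by deviating for a short time.

BSVIEs go back to \cite{Lin,Yong06}, and they were proposed as cost functionals for time-inconsistent control in \cite{WY}. Equilibria are described by the equilibrium Hamilton--Jacobi--Bellman (HJB) equation of \cite{Yong12}, or by the extended HJB system of \cite{BKM}. With $a=\frac12\sigma\sigma^\top$, the equation for \eqref{eq:state}--\eqref{eq:bsvie} is
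\begin{gather}\label{eq:ehjb}
\begin{aligned}
 &\partial_s\Theta(\xi;s,x)+a\big(\bar u(s,x)\big):D^2\Theta(\xi;s,x)+G\big(\xi,s,x,\bar u(s,x)\big)=0,\qquad \Theta(\xi;T,x)=\psi(\xi,x),\\
 &\bar u(s,x)=\argmin_{u\in U}\big\{a(u):D^2\Theta(x;s,x)+G(x,s,x,u)\big\},
\end{aligned}
\end{gather}
where $D$ acts on the last variable only. The leading coefficient thus depends on the Hessian of the unknown on the diagonal $\xi=x$.

When the control enters only the drift, the theory is well developed. Global well-posedness is proved in \cite{Yong12,WYY,WY,HP}, and relaxed equilibria are constructed in \cite{WYZZ}. Equilibria with state-dependent preferences are characterised through backward equations in \cite{PR}. When the volatility is controlled, global solvability was left open in \cite{Yong12,BKM,WYY,WY}; see also the discussion in \cite{WYZ}. The closest results are those of Lei and Pun \cite{LP1,LP2}. In \cite{LP2} they treat dependence on the initial time and state, prove well-posedness on a short horizon, and obtain global well-posedness conditionally on an a priori estimate. Nonexistence of equilibria is known in other settings, such as deterministic discrete-time models \cite{PY} and stopping problems \cite{TWZ}. We know of no published counterexample for an expected cost with smooth data and uniformly nondegenerate noise.

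The same question lies behind the regularity theory and the numerical analysis of these equations. Convergence rates for BSVIEs come from time regularity of $Z$; see \cite{HT}. Our starting point is the work of Diaz-Lozano and Di Nunno \cite{DD}, who prove, for Malliavin regular data, that
\begin{gather}\label{eq:dd}
 \E\int_0^{s\wedge r}|Z(t,s)-Z(t,r)|^2\,dt\le K|s-r|,
\end{gather}
and deduce a rate for an Euler scheme. Their result covers forward--backward systems with dependence on $X(t)$. To apply it in a control problem, one needs the equilibrium feedback to be regular. Likewise, the convergence of discrete-time equilibria in \cite{Des} is conditional on a smooth continuous-time equilibrium. One would therefore like to know whether smooth data and nondegenerate noise always produce such an equilibrium.

We prove that they do not, and that an equilibrium need not exist at all. In Theorem \ref{thm:main} we take $d=48$ and $T=2$. The data are bounded with all their derivatives, $a$ is affine in $u$ and uniformly elliptic, and the function minimised in \eqref{eq:ehjb} is strongly convex. Nevertheless, the following holds.
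\begin{itemize}
\item Equation \eqref{eq:ehjb} has a smooth solution for $s>1$, whose Hessian blows up at least like $(s-1)^{-1/2}$. There is no classical solution on $[1,2]$. In particular, the a priori estimate required in \cite{LP2} fails in general.
\item Among all Borel randomised Markov strategies, exactly one satisfies the equilibrium condition almost everywhere. It violates the condition at time $1$ at \emph{every} state. Hence no equilibrium exists.
\item Under that strategy, the left-hand side of \eqref{eq:dd} stays bounded away from zero for $r<1<s$.
\end{itemize}

The proof has two parts. The first is a construction. Split the state as $x=(y,y')$ and the reference point as $\xi=(\zeta,\zeta')$, and consider a cost that is close to $V+(y'-\zeta')\cdot P(s,y)$ near the diagonal. Its Hessian on the diagonal contains the gradient $DP$, so the feedback depends on $DP$, and $P$ solves a system
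\begin{gather}\label{eq:ql}
 \partial_sP+A(DP):D^2P=0 .
\end{gather}
The difficulty is the function $V$. It solves an HJB equation whose source is a convex function of $DP$, and its Hessian acts back on the control at leading order. We remove this effect by building a solution of \eqref{eq:ql} for which the source does not depend on $y$. This solution passes to higher and higher frequencies and vanishes identically after a finite time (Theorem \ref{thm:cascade}). The idea of moving a solution from one mode to the next by modulating the coefficients comes from the linear counterexamples to unique continuation of Pli\'s \cite{Plis} and Miller \cite{Miller}. Here the coefficient must in addition be a smooth function of the gradient. We achieve this by letting the phases evolve through an invertible integer matrix, as in the cat-map dynamo of \cite{AK}. Programming a nonlinear equation to repeat one cycle on ever smaller scales is in the spirit of \cite{Tao}.

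The second part rules out all other strategies. Theorem \ref{thm:unique} shows that a strategy which is only measurable, and is an equilibrium only almost everywhere, coincides with a smooth solution of \eqref{eq:ehjb} whenever one exists. Its proof adapts the perturbation method of Caffarelli \cite{Caf} and Wang \cite{Wang} to two coupled approximations, of first and of second order.

We have not tried to minimise the dimension, and we make no claim about stability under perturbation of the data. The example uses dependence on the initial state in an essential way. It says nothing about preferences that depend on the initial time only.

Section \ref{sec:prelim} fixes the definitions and lists the classical estimates that we use. Section \ref{sec:cascade} constructs the cascade, and Section \ref{sec:unique} proves the uniqueness theorem. The main result is stated and proved in Section \ref{sec:main}. Two auxiliary lemmas are proved in the appendices.

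\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notation}

For symmetric matrices we write $A:M=\operatorname{tr}(AM)$. The space $C_b^\infty$ consists of the smooth functions that are bounded together with all their derivatives. Points of space-time are written $z=(s,x)$. We set $Q_r(z)=[s,s+r^2)\times B_r(x)$ and $Q_r=Q_r(0)$. Our equations run backward in time, so the parabolic boundary of $Q_r(z)$ consists of its lateral boundary and the face at time $s+r^2$. H\"older norms are parabolic. A function $w$ \emph{has an expansion} at $z$ if, as $(s',x')\to z$ with $s'\ge s$,
\begin{gather*}
 w(s',x')=w(z)+w_s\,(s'-s)+Dw\cdot(x'-x)+\tfrac12D^2w\,(x'-x)\cdot(x'-x)+o\big(s'-s+|x'-x|^2\big).
\end{gather*}
Derivatives of nonsmooth functions always mean these coefficients. The constants $C$ and $c$ are positive and may vary between occurrences.

\subsection{Strategies and equilibria}

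We work with the following class of data.

\begin{assumption}\label{ass}
The set $U$ is a compact convex subset of a Euclidean space, with nonempty interior, and:
\begin{enumerate}[label=(\roman*)]
\item the map $a$ is affine, $\lambda I\le a(u)\le\Lambda I$ on $U$ for some $\lambda,\Lambda>0$, and $\sigma=(2a)^{1/2}$;
\item $\psi(\xi,x)=\chi(\xi)\cdot\bar\psi(x)$ and $G(\xi,s,x,u)=\chi(\xi)\cdot\bar G(s,x,u)$, where $\chi,\bar\psi,\bar G\in C_b^\infty$ take values in a Euclidean space;
\item the map $u\mapsto G(x,s,x,u)$ is strongly convex on $U$, uniformly in $(s,x)$.
\end{enumerate}
\end{assumption}

A \emph{strategy} is a Borel map $\alpha$ from $[0,T]\times\R^d$ to the probability measures on $U$, together with a Borel strong Markov family $(\mathbb P_{s,x})$ of solutions of the martingale problem for $a(\alpha):D^2$. Here and below, a function of $u$ evaluated at $\alpha$ is integrated against $\alpha$, and a Dirac mass is identified with its atom. If the martingale problem is well posed, then the family is determined by $\alpha$ and has the required properties \cite[Section 6.2]{SV}. We do not assume this. The cost of a strategy is
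\begin{gather*}
 \Theta^\alpha(\xi;z)=\chi(\xi)\cdot f^\alpha(z),\qquad
 f^\alpha(s,x)=\E_{s,x}\bigg[\bar\psi(X(T))+\int_s^T\bar G\big(r,X(r),\alpha(r,X(r))\big)\,dr\bigg].
\end{gather*}
In terms of \eqref{eq:bsvie}, $Y(t)=\Theta^\alpha(X(t);t,X(t))$. Suppose that the agent at $(t,x)$ plays $u\in U$ on $[t,t+\varepsilon]$ and follows $\alpha$ afterwards. With $X^u(r)=x+\sigma(u)(B(r)-B(t))$, the change in cost is
\begin{gather*}
 \Delta^\alpha_\varepsilon(t,x;u)\coloneqq\E\bigg[\Theta^\alpha\big(x;t+\varepsilon,X^u(t+\varepsilon)\big)+\int_t^{t+\varepsilon}G\big(x,r,X^u(r),u\big)\,dr\bigg]-\Theta^\alpha(x;t,x).
\end{gather*}

\begin{definition}
A strategy $\alpha$ is an \emph{equilibrium at} $(t,x)$ if $\liminf_{\varepsilon\downarrow0}\varepsilon^{-1}\Delta^\alpha_\varepsilon(t,x;u)\ge0$ for every $u\in U$. It is an \emph{equilibrium} if this holds at every point of $[0,T)\times\R^d$.
\end{definition}

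This is the definition of \cite{BKM}, with more strategies allowed and only constant deviations tested. Both changes make nonexistence a stronger statement. A solution of \eqref{eq:ehjb} is \emph{classical} on a closed time interval if $\Theta$, $\partial_s\Theta$, $D\Theta$ and $D^2\Theta$ are bounded and jointly continuous there.

\subsection{Estimates for measurable coefficients}

The first result is due to Krylov \cite[Chapter 2]{Kr80} and Krylov and Safonov \cite{KS79}; see also \cite{Kr23}.

\begin{proposition}\label{prop:K}
Let $X$ be a continuous martingale with $X(s)=x$ and $d\langle X\rangle=2a_t\,dt$, where $\lambda I\le a_t\le\Lambda I$. Let $\tau$ be the exit time of $(t,X(t))$ from $Q_r(z)$. The following bounds hold, with constants depending only on $d,\lambda,\Lambda$ and $\delta$.
\begin{enumerate}[label=(K\arabic*)]
\item $\E\int_s^\tau|g(t,X(t))|\,dt\le Cr^{d/(d+1)}\norm{g}_{L^{d+1}(Q_r(z))}$ for every Borel function $g$.
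\item $\E\int_s^\tau\mathbf 1_\Gamma(t,X(t))\,dt\ge c\,r^2$ for every Borel set $\Gamma\subset Q_{r/2}(z)$ with $|\Gamma|\ge\delta r^{d+2}$.
\end{enumerate}
\end{proposition}

Let $\mathcal M^+(M)$ and $\mathcal M^-(M)$ be the maximum and the minimum of $A:M$ over $\lambda I\le A\le\Lambda I$. We write $w\in\mathcal S(K)$ if $w$ is continuous and satisfies $w_s+\mathcal M^+(D^2w)\ge-K$ and $w_s+\mathcal M^-(D^2w)\le K$ in the viscosity sense. For vector-valued functions this is understood componentwise.

\begin{proposition}\label{prop:P}
There are $\gamma\in(0,1)$ and $C$, depending only on $d,\lambda,\Lambda$, with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item If $w\in\mathcal S(K)$ in $Q_1$, then $\norm{w}_{C^\gamma(\overline{Q}_{1/2})}\le C(\sup|w|+K)$.
\item Such a function has an expansion almost everywhere, and for $t>0$,
\[
 \big|\{|w_s|+|D^2w|>t\}\cap Q_{1/2}\big|\le C\big((\sup|w|+K)/t\big)^\gamma .
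\]
\item Let $Q\subset Q_1$ be a cylinder, and let $w\in C(\overline Q)$ belong to $\mathcal S(K)$ for some $K$. If $w_s+\tilde a:D^2w=g$ a.e., with $\lambda I\le\tilde a\le\Lambda I$, then $\sup_Q|w|$ exceeds the supremum of $|w|$ on the parabolic boundary by at most $C\norm{g}_{L^{d+1}(Q)}$.
\item Let $F_0$ be concave, with $F_0(0)=0$ and $\mathcal M^-(M-N)\le F_0(M)-F_0(N)\le\mathcal M^+(M-N)$. For $w\in C^\gamma(\overline Q_{1/2})$, the equation $v_s+F_0(D^2v)=0$ in $Q_{1/2}$ has a solution equal to $w$ on the parabolic boundary. It satisfies $\sup|v|\le\sup|w|$ and $\norm{v}_{C^{\gamma/2}}\le C\norm{w}_{C^\gamma}$. Whenever $Q_\rho(z)\subset Q_{1/2}$, the $C^{2+\gamma}(Q_{1/2})$-norm of $(s',x')\mapsto v(s+\rho^2s',x+\rho x')$ is at most $C\sup|v|$.
\end{enumerate}
\end{proposition}

Statement (P1) is the Krylov--Safonov estimate \cite{KS81}, and (P4) contains the Evans--Krylov theorem; see \cite{Wang}. For (P2) see \cite{Wang,Daniel,CKS,KW}. Statement (P3) is the parabolic Aleksandrov--Bakelman--Pucci estimate, in the form given by its proof in \cite{Wang,IS}. Indeed, membership in $\mathcal S(K)$ serves only to make the monotone concave envelope $\hat w$ of class $C^{1,1}$ in space and Lipschitz in time. The supremum is then controlled by the integral of $|\hat w_s\det D^2\hat w|$ over the contact set. At almost every contact point, (P2) gives $w_s\le\hat w_s\le0$ and $D^2w\le D^2\hat w\le0$, so the integrand is at most $C|g|^{d+1}$.

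For any strategy, $f^\alpha(t,X(t))+\int^t\bar G\,dr$ is a martingale. The oscillation argument of \cite{KS79,KS81}, which uses only (K2) and the strong Markov property, shows that $f^\alpha$ is continuous. It\^o's formula then gives $f^\alpha\in\mathcal S(\sup|\bar G|)$.

\section{A frequency cascade for a quasilinear parabolic system}\label{sec:cascade}

\subsection{Statement and wave profiles}

The control problem will be built from the following solution of a system of the form \eqref{eq:ql}.

\begin{theorem}\label{thm:cascade}
There exist a number $L>1$, an injective linear map $\sD\colon\R^{480}\to\R^{16\times32}$, a map $\widetilde A\in C_b^\infty(\R^{480})$ with values in a compact set of positive definite $32\times32$ matrices, and smooth functions $P\colon(0,\infty)\times\R^{32}\to\R^{16}$ and $b\colon(0,\infty)\times\R^{32}\to\R^{480}$ such that:
\begin{enumerate}[label=(\roman*)]
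\item $\partial_sP+\widetilde A(b):D^2P=0$ and $DP=\sD b$;
\item $P(L^{-2}s,y)=L^{-1}P(s,Ly)$, and $P\in C_b^\infty([s_1,s_2]\times\R^{32})$ whenever $0<s_1<s_2$;
\item $\beta(s)\coloneqq|b(s,y)|^2$ is independent of $y$, strictly positive and nonconstant.
\end{enumerate}
\end{theorem}

It follows that $b(L^{-2}s,y)=b(s,Ly)$, that $b$ is bounded, and that $|P(s,y)|\le C\sqrt s$. The proof occupies the rest of this section.

We divide $P$ into four groups $P^1,\dots,P^4$ of four components, and call them \emph{registers}. Each register has its own wave profile. Let $\T$ be the $15$-dimensional torus obtained from $\R^{16}$ by identifying $p$ and $p'$ when $k\cdot(p-p')\in2\pi\mathbb Z$ for all $k\in\mathbb Z^{16}$ with zero sum. We regard functions on $\T$ as functions on $\R^{16}$. The next lemma is proved in \ref{app:profiles}.

\begin{lemma}\label{lem:profiles}
For $i=1,\dots,4$ there exist a smooth map $\Phi_i\colon\T\to\R^4$, a smooth embedding $\mathbf e_i\colon\T\to\R^{60}$ and a linear space $\mathcal N_i$ of symmetric $16\times16$ matrices such that:
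\begin{enumerate}[label=(\alph*)]
\item $\Delta\Phi_i=-2\Phi_i$;
\item $|\mathbf e_i|^2=30$, and $D\Phi_i=\sD_i\mathbf e_i$ for an injective linear map $\sD_i\colon\R^{60}\to\R^{4\times16}$;
\item $A:D^2\Phi_j=0$ for all $A\in\mathcal N_i$ and $j\ne i$;
\item there are linear maps $R_i(p)\colon\R^4\to\mathcal N_i$, smooth in $p\in\T$, with $(R_i(p)w):D^2\Phi_i(p)=w$ for all $w\in\R^4$;
\item there is $A_i\in\mathcal N_i$ with $A_i:D^2\Phi_i=-\Phi_i$.
\end{enumerate}
\end{lemma}

Properties (c) and (d) allow us to force one register in any direction without disturbing the others.

\subsection{Construction of one cycle}

Write $y=(y^1,y^2)\in\R^{16}\times\R^{16}$. For $\ell=(l,l')\in\R^2$, set $\ell y=ly^1+l'y^2$. We identify a symmetric $2\times2$ matrix $m$ with the quadratic form $m(\ell)$. For a symmetric $16\times16$ matrix $A$, the Kronecker product $m\otimes A$ satisfies
\begin{gather}\label{eq:kron}
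 (m\otimes A):D_y^2\big[\Phi_i(\ell y)\big]=m(\ell)\,(A:D^2\Phi_i)(\ell y).
\end{gather}
We first solve a linear equation $\partial_\tau P=\mathbf a:D^2P$ forward in an auxiliary time $\tau$. Most of the time, register $i$ has the form $F_i(\tau)\Phi_i(\ell_iy)$. We call $F_i>0$ its \emph{amplitude}, $\ell_i$ its \emph{frequency} and $\ell_iy\in\T$ its \emph{phase}. There are two basic operations.

\medskip\noindent\textit{Pauses.}
If $\mathbf a=\frac12M_\tau\otimes I$ with $M_\tau$ positive definite, then by \eqref{eq:kron} and (a) the frequencies stay fixed and $F_i'=-M_\tau(\ell_i)F_i$. A \emph{pause} from $M$ to $M'$ lasts one unit of time. During it, $M_\tau$ is a convex combination passing from $M$ to $M'$, with a smooth weight that is flat at both ends.

\medskip\noindent\textit{Moves.}
A \emph{move} changes the frequency of one register $i$ from $\ell$ to $\ell'$, where $(\ell,\ell')$ is a basis of $\R^2$. Let $m$ and $m'$ be the squares of the first and the second coordinate in this basis, and put $M=m+m'$. Let $\varphi$ be a smooth function that increases strictly from $0$ to $\pi/2$ on an interval of length $\tau_0$ and is flat at both ends. With $p=\ell y$ and $p'=\ell'y$, set
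\begin{gather}\label{eq:move}
\begin{gathered}
 P^i=F_i\big[\cos\varphi\,\Phi_i(p)+\sin\varphi\,\Phi_i(p')\big],\qquad F_i'=-F_i,\qquad
 w=\varphi'\big[-\sin\varphi\,\Phi_i(p)+\cos\varphi\,\Phi_i(p')\big],\\
 \mathbf a=\tfrac12M\otimes I+\cos\varphi\;m\otimes R_i(p)w+\sin\varphi\;m'\otimes R_i(p')w .
\end{gathered}
\end{gather}
Since $m(\ell)=m'(\ell')=1$ and $m(\ell')=m'(\ell)=0$, properties (a) and (d) give
\[
 \mathbf a:D^2P^i=-P^i+F_i(\cos^2\varphi+\sin^2\varphi)\,w=\partial_\tau P^i .
\]
By (c), every other register keeps its frequency and satisfies $F_j'=-M(\ell_j)F_j$. We fix $\tau_0$ so large, and $\varphi'$ so small, that $R_i(p)w$ and $R_i(p')w$ have operator norm at most $1/4$. Then $\mathbf a\ge\frac14M\otimes I$. This choice does not depend on $\ell$ or $\ell'$.

\medskip\noindent\textit{The eight moves.}
Let $n$ be a large integer, let $L>1$ solve $L=n+1/L$, and put $\varrho=1+1/L$. Then $\varrho+n=L+1=L\varrho$. We start with all amplitudes equal to $1$ and with the frequencies
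\[
 \ell_1^{\rm a}=(1,0),\qquad \ell_2^{\rm a}=(\varrho,0),\qquad \ell_3^{\rm a}=(0,1),\qquad \ell_4^{\rm a}=(0,\varrho).
\]
We perform the following moves. In each rule, $\ell_1,\dots,\ell_4$ are the frequencies just before that move.
\[
\begin{array}{llcl@{\qquad}llcl}
1.&\ell_1\to\ell_1+\ell_3&=&(1,1), &5.&\ell_3\to\ell_3+\ell_1&=&(L,1),\\
2.&\ell_2\to\ell_2+\ell_3&=&(\varrho,1), &6.&\ell_4\to\ell_4+\ell_1&=&(L,\varrho),\\
3.&\ell_2\to\ell_2+n\ell_1-(n+1)\ell_3&=&(L\varrho,0), &7.&\ell_4\to\ell_4+n\ell_3-(n+1)\ell_1&=&(0,L\varrho),\\
4.&\ell_1\to-\ell_1+\ell_2+\ell_3&=&(L,0), &8.&\ell_3\to-\ell_3+\ell_4+\ell_1&=&(0,L).
\end{array}
\]
Their net effect is to multiply every frequency by $L$. They have two further properties.

First, each new frequency equals plus or minus the old one, plus an integer combination of the other three. Hence
\begin{gather}\label{eq:invertible}
 \text{in each move, either of the phases $p,p'$ is an integer combination of the other one and the three remaining phases.}
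\end{gather}

Second, in the basis $(\ell,\ell')$ of each move, the other three frequencies have coordinates of modulus at most $2$. For moves 1 to 4 these coordinates are, in order,
\begin{gather*}
 (\varrho,0),\ (-1,1),\ (-\varrho,\varrho);\qquad
 (\varrho^{-1}-1,1),\ (-1,1),\ (-\varrho,\varrho);\\
 \big(1,\tfrac{1-\varrho}{L\varrho}\big),\ \big(1,-\tfrac1L\big),\ \big(\varrho,-\tfrac\varrho L\big);\qquad
 (0,\varrho),\ \big(1,-\tfrac1L\big),\ \big(\varrho,-\tfrac\varrho L\big).
\end{gather*}
Moves 5 to 8 repeat moves 1 to 4 in the basis $(0,1),(L,0)$, with registers $1,2$ and $3,4$ exchanged. Thus all decay rates lie in $(0,8]$, whatever the value of $n$.

\medskip\noindent\textit{Closing the cycle.}
Let $M_1,\dots,M_8$ be the forms of the eight moves. Between moves $k$ and $k+1$ we insert a pause from $M_k$ to $M_{k+1}$. After move 8 come a pause from $M_8$ to $L^{-2}I_2$, a damping stage, and a pause from $L^{-2}I_2$ to $L^{-2}M_1$. The decay rates in all pauses also lie in $(0,8]$. Outside the damping stage, the amplitude $F_i$ is therefore multiplied by $e^{-C_i}$, where $0\le C_i\le8(8\tau_0+9)$. So the loss is bounded independently of $n$, while the frequency gains the factor $L$.

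The damping stage removes the surplus. It lasts for a time $\log L$ and uses
\[
 \mathbf a=L^{-2}I_2\otimes\Big(\tfrac12I+\kappa(\tau)\sum_{i=1}^4\varepsilon_iA_i\Big).
\]
Here $\kappa$ is smooth, takes values in $[0,1]$, vanishes near both ends, and has integral $\frac12\log L$. By (c) and (e), register $i$ decays at the rate $|\ell_i^{\rm a}|^2(1+\kappa\varepsilon_i)$. Choose $\varepsilon_i$ so that
\[
 |\ell^{\rm a}_i|^2\,(1+\varepsilon_i/2)\log L=\log L-C_i .
\]
Since $|\ell_i^{\rm a}|^2=1+O(1/L)$, we have $\varepsilon_i=O(1/\log L)$. We now fix $n$ so large that $\mathbf a$ is positive definite and the rates are positive.

Let $\tau_c$ be the total duration. The cycle starts from $P^i=\Phi_i(\ell_i^{\rm a}y)$ and ends with $P^i=L^{-1}\Phi_i(L\ell_i^{\rm a}y)$. The relations
\begin{gather}\label{eq:periodic}
 P(\tau+\tau_c,y)=L^{-1}P(\tau,Ly),\qquad \mathbf a(\tau+\tau_c,y)=L^{-2}\mathbf a(\tau,Ly)
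\end{gather}
therefore extend $(P,\mathbf a)$ to a smooth solution of $\partial_\tau P=\mathbf a:D^2P$ for all $\tau\in\R$.

\subsection{Proof of Theorem \ref{thm:cascade}}

\noindent\textit{Step 1: change of time.}
Put $s=e^{-\omega\tau}$, where $e^{\omega\tau_c}=L^2$, and $\mathcal A=\mathbf a/(\omega s)$. As a function of $(s,y)$, $P$ satisfies $\partial_sP+\mathcal A:D^2P=0$, and (ii) follows from \eqref{eq:periodic}. By \eqref{eq:move} and \eqref{eq:periodic}, $\mathcal A$ is a smooth positive definite function of $\tau$ modulo $\tau_c$ and of the phases $p,p'$ of the move in progress, if there is one.

\medskip\noindent\textit{Step 2: the gradient.}
Let $\ell_1^{\rm o}=(1,1)$, $\ell_2^{\rm o}=(\varrho,1)$, $\ell_3^{\rm o}=(L,1)$ and $\ell_4^{\rm o}=(L,\varrho)$. Every frequency ever taken by register $i$ is a power of $L$ times $\ell_i^{\rm a}$ or $\ell_i^{\rm o}$. For a $4\times16$ matrix $N$ and $\ell=(l,l')$, let $N\otimes\ell$ be the $4\times32$ matrix $(lN,l'N)$. By (b),
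\[
 DP^i=\sD_i\big(f_i(\tau)\mathbf e_i(p_i^{\rm a})\big)\otimes\ell_i^{\rm a}+\sD_i\big(g_i(\tau)\mathbf e_i(p_i^{\rm o})\big)\otimes\ell_i^{\rm o},
\]
where $p_i^{\rm a}$ and $p_i^{\rm o}$ are the corresponding phases. The coefficients $f_i,g_i\ge0$ are smooth, $\tau_c$-periodic, and never vanish together. Let $b\in\R^{480}$ consist of the eight blocks $f_i\mathbf e_i(p_i^{\rm a})$ and $g_i\mathbf e_i(p_i^{\rm o})$. Since $\ell_i^{\rm a}$ and $\ell_i^{\rm o}$ are linearly independent, $DP=\sD b$ for an injective linear map $\sD$. Moreover,
\[
 |b|^2=30\sum_{i=1}^4(f_i^2+g_i^2).
\]
This is positive, independent of $y$, and strictly decreasing during the pauses. Hence (iii) holds.

\medskip\noindent\textit{Step 3: the gradient determines the time.}
We claim that $\tau\mapsto(f_i^2,g_i^2)_{i\le4}$ is an embedding of the circle $\R/\tau_c\mathbb Z$. Let $J$ be the open arc from the start of move 1 to the end of move 4. On $J$ we have $g_1>0$, $f_3>0$ and $f_3'<0$. On the complementary closed arc we have $g_1=0$, $f_1>0$ and $f_1'<0$. So the curve is injective and its derivative never vanishes.

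\medskip\noindent\textit{Step 4: the gradient determines the coefficient.}
Let $\Sigma$ be the closure of the range of $b$, which is compact, and let $b_0\in\Sigma$. By Step 3, $\tau$ modulo $\tau_c$ is obtained from the squared norms of the blocks of $b$ by a smooth function defined near $b_0$. In each register, choose a block of $b_0$ that is nonzero. Because $\mathbf e_i$ is an embedding, the phases of the four chosen blocks are also given by smooth functions of $b$ near $b_0$. By \eqref{eq:invertible}, the same is true of both phases of a move in progress. This includes the ends of the move, where one of its two blocks vanishes.

By Step 1, there are a neighbourhood $O$ of $b_0$ and a smooth positive definite function $\widetilde A_O$ on $O$ such that $\mathcal A=\widetilde A_O(b)$ whenever $b\in O$. Cover $\Sigma$ by finitely many such sets. Glue the functions $\widetilde A_O$, and the identity matrix outside $\Sigma$, by a partition of unity. This gives $\widetilde A$ with $\mathcal A=\widetilde A(b)$, and proves (i). \qed

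\section{Uniqueness among measurable strategies}\label{sec:unique}

\subsection{Statement and the equation almost everywhere}

Throughout this section, Assumption \ref{ass} is in force and $d$ is arbitrary.

\begin{theorem}\label{thm:unique}
Let $0\le s_*<s^*\le T$, and let $f^*,u^*\in C_b^\infty([s_*,s^*]\times\R^d)$ satisfy
\begin{gather*}
 f^*_s+a(u^*):D^2f^*+\bar G(\cdot,u^*)=0,\qquad
 u^*(z)=\argmin_{u\in U}\,\chi(x)\cdot\big\{a(u):D^2f^*(z)+\bar G(z,u)\big\}.
\end{gather*}
Let $\alpha$ be a strategy that is an equilibrium at almost every point of $(s_*,s^*)\times\R^d$, and suppose that $f^\alpha(s^*,\cdot)=f^*(s^*,\cdot)$. Then $f^\alpha=f^*$ on $[s_*,s^*]\times\R^d$, and $\alpha=u^*$ almost everywhere on this set.
\end{theorem}

We prove the theorem in Subsection \ref{sub:proofunique}, after two lemmas. Write $f=f^\alpha$.

\begin{lemma}\label{lem:ae}
At almost every $z\in(s_*,s^*)\times\R^d$ we have $f_s+a(\alpha):D^2f+\bar G(z,\alpha)=0$, and $\alpha(z)$ is the Dirac mass at the unique minimiser of $u\mapsto\chi(x)\cdot\{a(u):D^2f(z)+\bar G(z,u)\}$.
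\end{lemma}

\begin{proof}
By (P2), $f$ has an expansion at almost every $z$. We may also assume that $z$ is a Lebesgue point of $a(\alpha)$ and $\bar G(\cdot,\alpha)$ with respect to the cylinders $Q_r(z)$. Put $k(z')=f_s(z)+a(\alpha(z')):D^2f(z)+\bar G(z',\alpha(z'))$, and let $\tau$ be the exit time from $Q_r(z)$. The martingale property of $f$, together with It\^o's formula for its Taylor polynomial, gives $\E_z\int_s^\tau k\,dt=o(r^2)$. By (K1), $\E_z\int_s^\tau|k-k(z)|\,dt=o(r^2)$, while (K2) gives $\E_z(\tau-s)\ge cr^2$. Hence $k(z)=0$.

Since $f$ is bounded, the expansion and dominated convergence give
\begin{gather}\label{eq:limit}
 \lim_{\varepsilon\downarrow0}\varepsilon^{-1}\Delta^\alpha_\varepsilon(z;u)=\chi(x)\cdot\big\{f_s(z)+a(u):D^2f(z)+\bar G(z,u)\big\}.
\end{gather}
At an equilibrium point, the right-hand side is nonnegative on $U$. It is strongly convex, and its integral against $\alpha(z)$ is $\chi(x)\cdot k(z)=0$. So $\alpha(z)$ is concentrated at its minimiser.
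\end{proof}

\subsection{Approximation at small scales}

Set
\begin{gather*}
 e=f-f^*,\qquad h(z,u)=f^*_s+a(u):D^2f^*+\bar G(z,u),\qquad N(z)=\chi(x)\cdot D^2e(z),\\
 H(z,u,M)=\chi(x)\cdot h(z,u)+a(u):M,\qquad F(z,M)=\min_{u\in U}H(z,u,M).
\end{gather*}
Cylinders may reach beyond $s^*$. For $s>s^*$ we therefore freeze $h$ and $u^*$ at their values at time $s^*$, set $e=0$, and continue the process with the smooth feedback $u^*$.

The function $h$ is bounded and Lipschitz, and $h(z,u^*(z))=0$. The function $F$ is Lipschitz in $z$, uniformly in $M$. It is concave and uniformly elliptic in $M$, with $F(z,0)=0$. The process $e(t,X(t))+\int^th(\cdot,\alpha)\,dr$ is a martingale, so $e\in\mathcal S(C)$. By Lemma \ref{lem:ae}, almost everywhere $\alpha(z)$ minimises $H(z,\cdot,N(z))$ and
\begin{gather}\label{eq:system}
 e_s+a(\alpha):D^2e+h(z,\alpha)=0,\qquad \chi(x)\cdot e_s+F(z,N)=0 .
\end{gather}
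Strong convexity gives $H(z,u,0)\ge c|u-u^*(z)|^2$. Comparing the actions $\alpha(z)$ and $u^*(z)$ in the definition of $F(z,N)$, we obtain
\begin{gather}\label{eq:quad}
 |\alpha-u^*|\le C|N|,\qquad |F(z,N)-a(u^*):N|\le C|N|^2 .
\end{gather}

Fix $z_0=(s_0,x_0)$ with $s_0\in[s_*,s^*]$. A scalar polynomial $q$ is \emph{admissible} if it is the sum of a quadratic polynomial in $x$ and a multiple of $s$, and $q_s+F(z_0,D^2q)=0$. For such a $q$ and a vector-valued affine function $p$ of $x$, define
\begin{gather*}
 E_1(r,p)=r+r^{-1}\sup_{Q_r(z_0)}|e-p|,\qquad E_2(r,q)=r^{-2}\sup_{Q_r(z_0)}|\chi(x_0)\cdot e-q| .
\end{gather*}
The two quantities control each other. If $E_1$ is small, then moving the reference point matters little, and $\chi(x_0)\cdot e$ nearly solves a concave equation. If $E_2$ is small, then $\alpha$ is nearly constant, and $e$ nearly solves a heat equation. The next lemma, proved in \ref{app:step}, makes this precise.

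\begin{lemma}\label{lem:step}
There are $\vartheta\in(0,\frac14]$, $\varepsilon_0,\nu\in(0,1)$ and $C$, independent of $z_0$, with the following property. Let $q$ be admissible with $|D^2q|\le1$, and suppose that $E_1\coloneqq E_1(r,p)$ and $E_2\coloneqq E_2(r,q)$ are at most $\varepsilon_0$. Then there are an affine function $p'$ and an admissible polynomial $q'$ such that
\begin{gather*}
 E_1(\vartheta r,p')\le\tfrac12E_1+Cr,\qquad E_2(\vartheta r,q')\le\tfrac12E_2+CE_1^\nu,\qquad |D^2q'-D^2q|\le CE_2 .
\end{gather*}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:unique}}\label{sub:proofunique}

Suppose that $e=0$ for $s\ge s_1$, where $s_1\in(s_*,s^*]$. We show that $e=0$ on $I\times\R^d$, where $I=[s_1-r_0^3,s_1]\cap[s_*,s^*]$ and $r_0>0$ does not depend on $s_1$. Finitely many repetitions, starting from $s_1=s^*$, then give $e=0$. By \eqref{eq:quad}, this also gives $\alpha=u^*$ a.e.

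\medskip\noindent\textit{Step 1: $N$ is uniformly small.}
Since $h$ is bounded, $|e|\le Cr_0^3$ on $I\times\R^d$. Let $z_0\in I\times\R^d$, and take $p_0=0$ and $q_0=0$. Then $E_1(r_0,p_0)$ and $E_2(r_0,q_0)$ are at most $Cr_0$. Apply Lemma \ref{lem:step} repeatedly, with $r_k=\vartheta^kr_0$. As long as its hypotheses hold, its three inequalities give
\begin{gather*}
 E_1(r_k,p_k)\le Cr_02^{-k},\qquad \sum_{j\le k}E_2(r_j,q_j)\le Cr_0^\nu,\qquad |D^2q_k|\le Cr_0^\nu,
\end{gather*}
with $C$ independent of $k$. If $r_0$ is small, the hypotheses therefore hold for every $k$, and $E_2(r_k,q_k)\to0$. If $e$ has an expansion at $z_0$, it follows that $D^2q_k\to N(z_0)$. Thus
\begin{gather}\label{eq:small}
 |N|\le Cr_0^\nu\qquad\text{a.e. on } I\times\R^d .
\end{gather}

\medskip\noindent\textit{Step 2: $N$ vanishes.}
Let $\norm{g}$ be the supremum over $x$ of the norm of $g$ in $L^{2d+4}(I\times B_1(x))$. The problem $w_s+a(u^*):D^2w=g$, $w(s_1,\cdot)=0$, has smooth coefficients. By the Gaussian bounds for its fundamental solution and the local $L^p$ estimates \cite[Chapter IV]{LSU}, its bounded solution satisfies
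\begin{gather}\label{eq:lp}
 \norm{w_s}+\norm{D^2w}+|I|^{-1/4}\sup\big(|w|+|Dw|\big)\le C\norm{g}.
\end{gather}
By \eqref{eq:quad} and \eqref{eq:small}, $a(\alpha)$ is uniformly close to $a(u^*)$ when $r_0$ is small. A Neumann series then gives solvability and \eqref{eq:lp} with $a(\alpha)$ in place of $a(u^*)$. By the It\^o--Krylov formula \cite[Chapter 2]{Kr80}, $e$ is the solution with $g=-h(\cdot,\alpha)$. Since $|h(\cdot,\alpha)|\le C|N|$,
\[
 \sup\big(|e|+|De|\big)\le C|I|^{1/4}\norm{N}.
\]
Now put $\hat e(s,x)=\chi(x)\cdot e(s,x)$. The product rule, \eqref{eq:system} and \eqref{eq:quad} give
\begin{gather*}
 |D^2\hat e-N|\le C\big(|e|+|De|\big),\qquad |\hat e_s+a(u^*):D^2\hat e|\le C\big(|N|^2+|e|+|De|\big).
\end{gather*}
Applying \eqref{eq:lp} to $\hat e$ and using \eqref{eq:small}, we find $\norm{N}\le C(r_0^\nu+r_0^{3/4})\norm{N}$. The norm is finite, so $N=0$ for small $r_0$. Hence $e=0$ on $I\times\R^d$. \qed

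\section{A control problem without equilibrium}\label{sec:main}

\subsection{Main result}

\begin{theorem}\label{thm:main}
For $d=48$ and $T=2$ there are data satisfying Assumption \ref{ass}, and a nonrandomised strategy $\bar u$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The strategy $\bar u$ is an equilibrium at every $(t,x)$ with $t\ne1$. Every strategy that is an equilibrium almost everywhere equals $\bar u$ almost everywhere and has the same cost.
\item There are $c>0$ and a finite set $U_0\subset U$ such that, if a strategy $\alpha$ is an equilibrium almost everywhere on $(1,2)\times\R^d$, then
\begin{gather*}
 \min_{u\in U_0}\ \liminf_{\varepsilon\downarrow0}\frac{\Delta^\alpha_\varepsilon(1,x;u)}{\varepsilon}\le-c\qquad\text{for every }x\in\R^d .
\end{gather*}
In particular, no equilibrium exists.
\item Equation \eqref{eq:ehjb} has a solution $\Theta$ that is classical on $[s,2]$ for every $s>1$, and $\sup_{\xi,x}|D^2\Theta(\xi;s,x)|\ge c(s-1)^{-1/2}$. It has no classical solution on $[1,2]$.
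\end{enumerate}
\end{theorem}

\begin{remark}
Adding independent uncontrolled coordinates gives the same result for every $d\ge48$. The theorem also applies when the equilibrium condition is imposed only along the state process, for every $t$ and almost surely, as in \cite{LP2}. Indeed, by (K2) such a condition holds at Lebesgue almost every point, and by (ii) it then fails at $t=1$, wherever the process may be.
\end{remark}

The singularity is also visible in the martingale integrand.

\begin{corollary}\label{cor:Z}
Let $X$ be the state process under $\bar u$, started from any point at time $0$. Then \eqref{eq:bsvie} has a solution $(Y,Z)$, and there is $c>0$ such that
\begin{gather*}
 \E\int_0^{1/2}|Z(t,s)-Z(t,r)|^2\,dt\ge c\qquad\text{for a.e. } r\in(\tfrac12,1),\ s\in(1,2).
\end{gather*}
Hence no version of $Z$ satisfies \eqref{eq:dd}.
\end{corollary}

This is consistent with \cite{DD}, where regularity is assumed of the coefficients of the BSVIE itself. The corollary shows that closed-loop coefficients do not inherit it from the data of the control problem.

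\subsection{Construction of the data}

Take $L,\sD,\widetilde A,P,b,\beta$ from Theorem \ref{thm:cascade}, and set $P=0$, $b=0$ and $\beta=0$ for $s\le0$. Then $P$ is continuous. Let $\sE$ be a linear left inverse of $\sD$. Write $x=(y,y')$ and $\xi=(\zeta,\zeta')$ in $\R^{32}\times\R^{16}$, and put $v=y'-\zeta'$. An action is a pair $u=(A,\mu)$ in
\[
 U=\{A\in\R^{32\times32}\text{ symmetric}:\lambda_0I\le A\le\Lambda_0I\}\times\{\mu\in\R^{480}:|\mu|^2\le\max\beta\}.
\]
We fix $\Lambda_0$ larger than all eigenvalues of all the matrices $\widetilde A(\mu)$, and take $\lambda_0$ smaller than all of them. The constants $\lambda_0$, $\delta$ and $\eta$ will be chosen small, in this order. Define the affine map $a$ by
\begin{gather}\label{eq:a}
 a(u):D^2w=A:D_y^2w+\Delta_{y'}w-\eta\,\mu\cdot\sE(D_{y'}D_yw),
\end{gather}
where $D_{y'}D_yw$ is the $16\times32$ matrix of mixed derivatives. It is uniformly elliptic on $U$ when $\eta$ is small. Let
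\[
 k(u)=\tfrac12|\mu|^2+\delta|A-\widetilde A(\mu)|^2 .
\]
On $U$, the second derivative of $k$ in the direction $(\dot A,\dot\mu)$ is at least $(1-C\delta)|\dot\mu|^2+\delta|\dot A|^2$. So $k$ is strongly convex when $\delta$ is small. With $\mathsf C(v)=\operatorname{diag}(\cos v_1,\dots,\cos v_{16})$ and $\sin v=(\sin v_1,\dots,\sin v_{16})$, set
\begin{gather}\label{eq:data}
 G(\xi,s,x,u)=e^s\big[k(u)+\mu\cdot\sE\,\mathsf C(v)\,\sD\mu-|\mu|^2\big],\qquad
 \psi(\xi,x)=\eta^{-1}e^2\sin v\cdot P(1,y).
\end{gather}
These functions belong to $C_b^\infty$, and $G(x,s,x,u)=e^sk(u)$. They have the form required by Assumption \ref{ass}, where the components of $\chi$ are the linearly independent functions $1$, $\cos\zeta_j'$ and $\sin\zeta_j'$, $j\le16$.

Finally, define
\begin{gather}\label{eq:solution}
\begin{gathered}
 \Theta(\xi;s,x)=V(s)+\eta^{-1}e^s\sin v\cdot P(s-1,y),\qquad V(s)=-\frac12\int_s^2e^r\beta(r-1)\,dr,\\
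 \bar u(s,x)=\big(\widetilde A(b(s-1,y)),\,b(s-1,y)\big).
\end{gathered}
\end{gather}
That $V$ can be taken independent of $x$ is the purpose of Theorem \ref{thm:cascade}(iii).

\subsection{Proof of Theorem \ref{thm:main}}

\noindent\textit{Step 1: \eqref{eq:solution} solves \eqref{eq:ehjb} for $s\neq1$.}
Evaluate $P$ and $b$ at $(s-1,y)$. The function $e^s\sin v_j$ is annihilated by $\partial_s+\Delta_{y'}$. Hence \eqref{eq:a} and \eqref{eq:data} give
\begin{align*}
 \partial_s\Theta+a(u):D^2\Theta+G={}&\eta^{-1}e^s\sin v\cdot\big(\partial_sP+A:D^2P\big)\\
 &+e^s\Big[\tfrac12|b|^2+k(u)-|\mu|^2+\mu\cdot\sE\,\mathsf C(v)\,\sD(\mu-b)\Big].
\end{align*}
For $u=\bar u(s,x)$, both terms vanish for every $\xi$, by Theorem \ref{thm:cascade}(i). For $\xi=x$ and any $u$, the expression equals
\begin{gather}\label{eq:gap}
 e^s\Big[\tfrac12|\mu-b|^2+\delta|A-\widetilde A(\mu)|^2\Big].
\end{gather}
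This is nonnegative and vanishes only at $u=\bar u(s,x)$. The terminal condition is clear.

\medskip\noindent\textit{Step 2: proof of (i).}
The coefficient $a(\bar u)$ is constant for $s\le1$ and smooth for $s>1$. Its martingale problem has a solution from every starting point \cite[Chapter 2]{Kr80}. To prove uniqueness, it suffices to consider starting points $(1,x)$. Let $t>1$ and $\phi\in C_b^\infty$. By (P1), the function $w(s,x)=\E_{s,x}\phi(X(t))$, defined for $1<s<t$, is uniformly H\"older continuous near $s=1$, so it extends continuously to $s=1$. Any solution started at $(1,x)$ satisfies $\E\phi(X(t))=\E w(s,X(s))$, and this tends to $w(1,x)$ as $s\downarrow1$. Its marginals are thus determined, and the martingale problem is well posed \cite[Section 6.2]{SV}. Hence $\bar u$ is a strategy.

It\^o's formula on either side of $s=1$, and the continuity of $\Theta$, give $\Theta^{\bar u}=\Theta$. By \eqref{eq:limit} and \eqref{eq:gap}, $\bar u$ is an equilibrium at every point with $t\ne1$.

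Write $\Theta=\chi\cdot f^*$. Since the components of $\chi$ are linearly independent, the pair $(f^*,\bar u)$ satisfies the hypotheses of Theorem \ref{thm:unique} on $[s_*,2]$ for every $s_*>1$. It also satisfies them on $[0,1]$, where it is constant. If $\alpha$ is an equilibrium almost everywhere on $(1,2)\times\R^d$, then the theorem and the continuity of $f^\alpha$ give
\begin{gather}\label{eq:same}
 \Theta^\alpha=\Theta\quad\text{on }[1,2],\qquad \alpha=\bar u\quad\text{a.e. on }(1,2)\times\R^d .
\end{gather}
If $\alpha$ is also an equilibrium almost everywhere on $(0,1)\times\R^d$, a second application of the theorem on $[0,1]$ completes the proof of (i).

\medskip\noindent\textit{Step 3: proof of (ii).}
By \eqref{eq:same}, we may compute $\Delta^\alpha_\varepsilon(1,x;u)$ with $\Theta$. Take $u=(\lambda_0I,\mu)$, and write $X^u(1+\varepsilon)=(y+W,y'+W')$. The pair $(W,W')$ is centred Gaussian with covariance $2\varepsilon a(u)$. Since $|P(\varepsilon,\cdot)|\le C\sqrt\varepsilon$, replacing $\sin W'$ by $W'$ below costs $O(\varepsilon^2)$. Gaussian integration by parts and \eqref{eq:a} then give
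\[
 \eta^{-1}\E\big[\sin W'\cdot P(\varepsilon,y+W)\big]=-\varepsilon\,\mu\cdot\E\,b(\varepsilon,y+W)+O(\varepsilon^2).
\]
Along the deviation, $\E|\mathsf C(v)-I|=O(\varepsilon)$. Collecting the terms of $\Delta^\alpha_\varepsilon$, we obtain
\begin{gather}\label{eq:gain}
 \frac{\Delta^\alpha_\varepsilon(1,x;u)}{e\,\varepsilon}=\frac1{2\varepsilon}\int_0^\varepsilon\beta(r)\,dr+k(u)-\mu\cdot\E\,b(\varepsilon,y+W)+O(\varepsilon).
\end{gather}

The function $\beta$ is continuous and nonconstant on $(0,\infty)$, and $\beta(L^{-2}s)=\beta(s)$. Let $s_0>0$ be a point where it attains its maximum $\beta_{\max}$. Then
\[
 g_0\coloneqq\beta_{\max}-\frac1{s_0}\int_0^{s_0}\beta(r)\,dr>0 .
\]
Take $\varepsilon_j=L^{-2j}s_0$. By scaling, the first term on the right of \eqref{eq:gain} equals $\frac12(\beta_{\max}-g_0)$ for $\varepsilon=\varepsilon_j$. Moreover, with $\mathcal W$ a standard Gaussian vector,
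\[
 \E\,b(\varepsilon_j,y+W)=\E\,b\big(s_0,L^jy+\sqrt{2s_0\lambda_0}\,\mathcal W\big).
\]
Since $b(s_0,\cdot)$ is Lipschitz, this differs from $b(s_0,L^jy)$ by at most $C\sqrt{\lambda_0}$.

The points $b(s_0,L^jy)$ lie on the sphere $|\mu|^2=\beta_{\max}$. Choose a finite $\sqrt{\lambda_0}$-net of this sphere, and let $U_0$ consist of the actions $(\lambda_0I,\mu)$ with $\mu$ in the net. For each $y$, some point $\mu$ of the net is within $\sqrt{\lambda_0}$ of $b(s_0,L^jy)$ for infinitely many $j$. Along these $j$, the upper limit of \eqref{eq:gain} is at most
\[
 \tfrac12(\beta_{\max}-g_0)+\tfrac12\beta_{\max}+C\delta-\beta_{\max}+C\sqrt{\lambda_0}=-\tfrac12g_0+C\big(\delta+\sqrt{\lambda_0}\big).
\]
Here $C$ and $g_0$ do not depend on $\lambda_0,\delta,\eta$ or $x$. For $\lambda_0$ and $\delta$ small, the bound is at most $-g_0/4$. This proves (ii).

\medskip\noindent\textit{Step 4: proof of (iii).}
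By Step 1, $\Theta$ is classical on $[s,2]$ for every $s>1$. We have $|DP|\ge c$ and $|P(s,\cdot)|\le C\sqrt s$. The interpolation inequality $\sup|DP|^2\le C\sup|P|\,\sup|D^2P|$ therefore gives $\sup|D^2P(s,\cdot)|\ge cs^{-1/2}$. The stated lower bound follows from \eqref{eq:solution}.

Suppose that a classical solution existed on $[1,2]$. By strong convexity, its feedback would be continuous, so the martingale problem would be well posed \cite[Chapter 7]{SV}. Extend the feedback continuously to $[0,2]$. By It\^o's formula, the solution would be its cost on $[1,2]$, and by \eqref{eq:limit} it would be an equilibrium at every point of $[1,2)\times\R^d$. This contradicts (ii). \qed

\subsection{Proof of Corollary \ref{cor:Z}}

Write $X=(\bar X,X')$. By Step 1 and It\^o's formula, \eqref{eq:bsvie} is solved by
\[
 Y(t)=V(t),\qquad Z(t,s)=\sigma\big(\bar u(s,X(s))\big)\,D\Theta\big(X(t);s,X(s)\big).
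\]
In particular, $Z(t,r)=0$ for $r<1$. For $s>1$, ellipticity gives
\[
 |Z(t,s)|^2\ge c\,\Big|\sum_{j=1}^{16}\sin\big(X'_j(s)-X'_j(t)\big)\,DP_j\big(s-1,\bar X(s)\big)\Big|^2 ,
\]
where $P_j$ is the $j$th scalar component of $P$.

On $[0,1]$ we have $\mu=0$, so $X'$ is independent of $\bar X$ there. After time $1$, the feedback does not depend on $X'$. For $t\le\frac12$, the coordinates of $X'(1)-X'(t)$ are therefore independent Gaussian variables with variance in $[1,2]$, and they are independent of $(\bar X(s),X'(s)-X'(1))$. Conditionally on this pair, the sines are independent and have variance at least $c$. Hence $\E|Z(t,s)|^2\ge c\,\E|DP(s-1,\bar X(s))|^2\ge c$. Integrating over $t$ proves the corollary. \qed

\appendix

\section{Proof of Lemma \ref{lem:profiles}}\label{app:profiles}

Index the coordinates of $\R^{16}$ by $\mathbb Z/16\mathbb Z$. For $j=0,\dots,7$, let $\mathcal T_j$ be the graph with edges $\{j,j+l\}$, $1\le l\le8$, and $\{j+8,j+8+l\}$, $1\le l\le7$. These are spanning trees. They are edge-disjoint, because the edge $\{m,m+l\}$ with $1\le l\le8$ belongs only to $\mathcal T_{m\bmod8}$.

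Orient each edge $\{m,m'\}$ and identify it with the vector $k=e_m-e_{m'}$, so that $|k|^2=2$. The $15$ edges of a spanning tree form a basis of the lattice of integer vectors with zero sum. Let $\mathcal G_i=\mathcal T_{2i-2}\cup\mathcal T_{2i-1}$, which has $30$ edges, and set
\begin{gather*}
 \mathbf e_i(p)=\big(e^{\mathrm ik\cdot p}\big)_{k\in\mathcal G_i}\in\mathbb C^{30}=\R^{60},\qquad
 \Phi_i(p)=\Real\sum_{k\in\mathcal G_i}v_ke^{\mathrm ik\cdot p},\qquad
 \sD_ic=\Real\sum_{k\in\mathcal G_i}\mathrm ic_k\,v_kk^\top,
\end{gather*}
with vectors $v_k\in\mathbb C^4$ to be chosen. Then $\mathbf e_i$ embeds $\T$, we have $|\mathbf e_i|^2=30$ and $D\Phi_i=\sD_i\mathbf e_i$, and (a) holds.

We choose $(v_k)$ with two properties. The first is that $\sD_i$ is injective. This holds when $v_k=(1,-\mathrm i,0,0)$ on the first tree and $v_k=(0,0,1,-\mathrm i)$ on the second, because the edges of a tree are linearly independent. It therefore holds on a nonempty open set of $(v_k)$.

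The second is that, for every $p$, the vectors $\Real(v_ke^{\mathrm ik\cdot p})$, $k\in\mathcal G_i$, span $\R^4$. Consider the set of triples $((v_k),p,\mathbf n)\in(\mathbb C^4)^{30}\times\T\times S^3$ such that $\mathbf n\cdot\Real(v_ke^{\mathrm ik\cdot p})=0$ for all $k$. Each equation is a nontrivial linear condition on its own variable $v_k$, so this set is a submanifold of codimension $30$. Since $30>15+3$, its projection to the first factor has measure zero. Thus almost every $(v_k)$ has the second property, and we fix one that has both. This gives (b).

Let $\mathcal N_i$ be the space of symmetric matrices whose only nonzero entries are those indexed by edges of $\mathcal G_i$. In particular, their diagonals vanish. For $A\in\mathcal N_i$ and an edge $k=\{m,m'\}$, we have $Ak\cdot k=-2A_{mm'}$. These numbers vanish for $k\notin\mathcal G_i$ and can be prescribed freely for $k\in\mathcal G_i$. Moreover,
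\[
 A:D^2\Phi_j(p)=-\sum_{k\in\mathcal G_j}(Ak\cdot k)\,\Real\big(v_ke^{\mathrm ik\cdot p}\big).
\]
This gives (c), and it gives (e) with $A_ik\cdot k=1$ on $\mathcal G_i$. By the spanning property, the map $A\mapsto A:D^2\Phi_i(p)$ sends $\mathcal N_i$ onto $\R^4$ for every $p$. Its right inverse of least norm is smooth in $p$, which gives (d). \qed

\section{Proof of Lemma \ref{lem:step}}\label{app:step}

Rescale $Q_r(z_0)$ to $Q_1$, and keep the name $\alpha$ for the rescaled strategy. Set
\begin{gather*}
 \tilde e(s,x)=r^{-1}(e-p)(s_0+r^2s,x_0+rx),\qquad w(s,x)=r^{-2}\big(\chi(x_0)\cdot e-q\big)(s_0+r^2s,x_0+rx).
\end{gather*}
Then $|\tilde e|\le E_1$ and $\tilde e\in\mathcal S(Cr)$, where $r\le E_1$. Since $q$ is admissible and $|D^2q|\le1$, we also have $|w|\le E_2$ and $w\in\mathcal S(C)$. The first equation in \eqref{eq:system} gives, almost everywhere,
\begin{gather}\label{eq:lin}
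 \tilde e_s+a(\alpha):D^2\tilde e=O(r),\qquad
 w_s+a(\alpha):D^2w=-\big[H(z_0,\alpha,D^2q)-F(z_0,D^2q)\big]+O(r).
\end{gather}
The bracket is bounded. For $0<\rho\le\frac18$, let $Q^\rho=[0,\frac14-\rho^2)\times B_{1/2-\rho}$. It contains $Q_\vartheta$ for every $\vartheta\le\frac14$.

\medskip\noindent\textit{Step 1: improvement of $E_2$.}
Let $F_0(M)=F(z_0,D^2q+M)-F(z_0,D^2q)$. In the second equation of \eqref{eq:system}, replace $\chi(x)$ by $\chi(x_0)$ and $F(z,\cdot)$ by $F(z_0,\cdot)$. Both changes are of order $r$, and the derivatives $\tilde e_s$ and $D^2\tilde e$ are $r$ times those of $e$. Hence
\begin{gather}\label{eq:nonlin}
 |w_s+F_0(D^2w)|\le C\mathcal R,\qquad \mathcal R\coloneqq r+|\tilde e_s|+|D^2\tilde e| .
\end{gather}
By (P2), $|\{\mathcal R>t\}\cap Q_{1/2}|\le C(E_1/t)^\gamma$ for $t>0$. Therefore
\[
 \norm{\mathcal R\wedge1}_{L^{d+1}(Q_{1/2})}\le CE_1^{\nu_1},\qquad \nu_1=\gamma/(d+1).
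\]

Let $v$ be the solution given by (P4), with operator $F_0$ and boundary values $w$. By (P1) and (P4), $|w-v|\le C\rho^{\gamma/2}$ on the parabolic boundary of $Q^\rho$, and $|v_s|+|D^2v|\le C\rho^{-2}$ in $Q^\rho$. In particular, $w-v\in\mathcal S(C\rho^{-2})$ in $Q^\rho$.

Where $\mathcal R\le1$, subtract the equation for $v$ from \eqref{eq:nonlin}, and write $F_0(D^2w)-F_0(D^2v)=\tilde a:D^2(w-v)$ with $\lambda I\le\tilde a\le\Lambda I$. Where $\mathcal R>1$, use \eqref{eq:lin} and take $\tilde a=a(\alpha)$. In both cases,
\[
 \big|(w-v)_s+\tilde a:D^2(w-v)\big|\le C\rho^{-2}(\mathcal R\wedge1)\qquad\text{a.e. in }Q^\rho .
\]
Apply (P3) with $\rho=\frac18E_1^{\nu_1/3}$. This gives $\sup_{Q^\rho}|w-v|\le C\rho^{\gamma/2}+C\rho^{-2}E_1^{\nu_1}\le CE_1^\nu$, where $\nu=\gamma\nu_1/6$.

Let $\tilde q$ be the parabolic Taylor polynomial of order two of $v$ at the origin. By (P4),
\[
 \tilde q_s+F_0(D^2\tilde q)=0,\qquad |D^2\tilde q|\le CE_2,\qquad \sup_{Q_\vartheta}|v-\tilde q|\le CE_2\vartheta^{2+\gamma}.
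\]
Scale $\tilde q$ back and add it to $q$. The result is an admissible polynomial $q'$ with $|D^2q'-D^2q|\le CE_2$ and
\begin{gather}\label{eq:E2}
 E_2(\vartheta r,q')\le C\vartheta^\gamma E_2+C\vartheta^{-2}E_1^\nu .
\end{gather}

\medskip\noindent\textit{Step 2: the strategy is nearly constant.}
Let $u_0$ minimise $H(z_0,\cdot,D^2q)$. By strong convexity, the bracket in \eqref{eq:lin} is at least $c|\alpha-u_0|^2$. Let $\tau$ be the exit time from $Q_1$ of the rescaled process, started at the origin. The martingale property of $e$ and It\^o's formula for $q$ give
\[
 c\,\E\int_0^\tau|\alpha-u_0|^2\,dt\le2E_2+Cr\le C\varepsilon_0 .
\]
Apply (K2) to the sets $\{|\alpha-u_0|>t\}\cap Q_{1/2}$, and recall that $U$ is bounded. It follows that, for any given $\delta_0>0$, we have $\norm{\alpha-u_0}_{L^{d+1}(Q_{1/2})}\le\delta_0$ as soon as $\varepsilon_0$ is small enough.

\medskip\noindent\textit{Step 3: improvement of $E_1$.}
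Let $v$ now solve $v_s+a(u_0):D^2v=0$ in $Q_{1/2}$, componentwise, with boundary values $\tilde e$. By (P1) and (P4), $|\tilde e-v|\le C\rho^{\gamma/2}E_1$ on the parabolic boundary of $Q^\rho$. By \eqref{eq:lin} and (P4),
\[
 \big|(\tilde e-v)_s+a(\alpha):D^2(\tilde e-v)\big|\le Cr+C\rho^{-2}E_1|\alpha-u_0|\qquad\text{a.e. in }Q^\rho .
\]
Thus (P3) and Step 2 give $\sup_{Q^\rho}|\tilde e-v|\le C(\rho^{\gamma/2}+\rho^{-2}\delta_0)E_1+Cr$. On $Q_\vartheta$, the function $v$ differs from the affine function $v(0)+Dv(0)x$ by at most $CE_1\vartheta^2$. Scale this affine function back and add it to $p$. The result $p'$ satisfies
\begin{gather}\label{eq:E1}
 E_1(\vartheta r,p')\le C\big(\vartheta+\vartheta^{-1}\rho^{\gamma/2}+\vartheta^{-1}\rho^{-2}\delta_0\big)E_1+C\vartheta^{-1}r .
\end{gather}

Choose $\vartheta$ so that $C\vartheta^\gamma\le\frac12$ in \eqref{eq:E2} and $C\vartheta\le\frac14$ in \eqref{eq:E1}. Then choose $\rho$, and after it $\delta_0$, so that the coefficient of $E_1$ in \eqref{eq:E1} is at most $\frac12$. Finally, take $\varepsilon_0$ from Step 2. \qed

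\end{document}
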